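\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Critical exponents of geodesic planes]{Accumulation of critical exponents of geodesic planes in convex cocompact hyperbolic $3$-manifolds}
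\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a convex cocompact hyperbolic $3$-manifold with critical exponent $\delta$. A dimension count predicts that the critical exponents of distinct geodesic planes of $\M$ cannot accumulate above $\max(\delta-1,0)$. We show that this is false in general, and we bound the extent of the failure:
\begin{enumerate}
\item for every $\e>0$, some $\M$ with $\delta<1$ contains infinitely many properly immersed planes of exponent greater than $1/4-\e$;
\item for every $\M$ and every $\e>0$, only finitely many planes have exponent greater than $\max(\delta-1,1/2)+\e$.
\end{enumerate}
In particular, the prediction holds whenever $\delta\ge 3/2$. In (2), nothing is assumed about the topology or the arithmetic of $\M$, and the planes need not be closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
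Let $\Ga<\PSL_2(\mathbb C)$ be a torsion-free non-elementary discrete subgroup, and let $\M=\Ga\backslash\bH^3$. A \emph{geodesic plane} of $\M$ is the image of a totally geodesic plane $P\subset \bH^3$; we identify it with the $\Ga$-orbit of $P$. When $\M$ has finite volume, each plane is closed or dense (Ratner \cite{Ra}, Shah \cite{Sha}), and distinct closed planes equidistribute (Mozes and Shah \cite{MS}). McMullen, Mohammadi and Oh extended the topological part of this picture to convex cocompact acylindrical manifolds (\cite{MMO1}, \cite{MMO2}).

In infinite volume, a closed plane has a numerical invariant which is always equal to $1$ in finite volume. For a subgroup $\Delta<\Ga$ and $o\in\bH^3$, let
$$\delta(\Delta)=\limsup_{n\to\infty}\tfrac1n\log\#\{\ga\in\Delta:d(o,\ga o)\le n\}$$
be its critical exponent. We put $\delta=\delta(\Ga)$ and
$$\delta(P)=\delta(\operatorname{Stab}_\Ga(P))\in[0,1].$$
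The number $\delta(P)$ governs, for instance, the isolation estimates of Mohammadi and Oh \cite{MO}. This paper is about its behavior along infinite sequences of planes. From now on $\Ga$ is \emph{convex cocompact}, that is, it acts cocompactly on the convex hull of its limit set $\Lambda$.

\begin{definition}
We set $\delta_*(\M)=\sup_P\delta(P)$ and
$$\delta_\infty(\M)=\inf\{t\ge0:\text{only finitely many planes of $\M$ have }\delta(P)>t\}.$$
\end{definition}

\subsection*{The expected bound}
The limit set of $\operatorname{Stab}_\Ga(P)$ lies in the slice $\Lambda\cap\partial P$. Since $\Lambda$ has dimension $\delta$, a typical circular slice has dimension at most $\max(\delta-1,0)$. Individual planes may exceed this value; a compact plane does. But equidistribution suggests that such planes are sporadic. So does Furstenberg's principle that large slices of dynamically defined sets are accounted for by algebraic structure (\cite{Fu}; see Shmerkin \cite{Shm} and Wu \cite{Wu}). This leads to the following question.

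\begin{question}\label{q}
Is $\delta_\infty(\M)\le\max(\delta-1,0)$ for every convex cocompact $\M$?
\end{question}

The closest earlier work is the recent preprint \cite{CE}, on manifolds whose convex core has totally geodesic boundary. There the exponents of distinct closed geodesic hypersurfaces are shown to converge to $\delta-1$ when $\delta$ is large enough, as is always the case in dimension at least five. These manifolds are very special: if they contain infinitely many closed geodesic hypersurfaces meeting the core, then they cover arithmetic manifolds, by a theorem of Miller \cite{Mi}.

\subsection*{Main results}
The answer to Question \ref{q} is negative.

\begin{theorem}\label{t:ex}
For every $\e>0$, there is a Zariski dense convex cocompact free subgroup $\Ga<\PSL_2(\Z[i])$ with $\delta<1$ such that $\M$ contains infinitely many properly immersed planes $P$ with $\delta(P)>\frac14-\e$.
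\end{theorem}

The planes in these examples borrow their size from two fixed planes of larger exponent. Our second theorem says that at most half of the exponent can be borrowed.

\begin{theorem}\label{t:main}
For every convex cocompact hyperbolic $3$-manifold $\M$,
$$\delta_\infty(\M)\le\max\left(\delta-1,\ \tfrac12\delta_*(\M)\right).$$
\end{theorem}

\begin{corollary}\label{c:main}
Let $\M$ be convex cocompact, and let $P_i$ be a sequence of distinct planes of $\M$.
\begin{enumerate}
\item If $\delta\ge3/2$, then $\limsup_i\delta(P_i)\le\delta-1$.
\item If $\delta\le3/2$, then $\limsup_i\delta(P_i)\le1/2$. Hence the bottom of the $L^2$-spectrum of $\operatorname{Stab}_\Ga(P_i)\backslash P_i$ tends to $1/4$.
\item If $\delta_*(\M)>\max(\delta-1,0)$, then $\delta_*(\M)$ is attained, by finitely many planes, and it is isolated in the set of all exponents $\delta(P)$.
\end{enumerate}
\end{corollary}

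This is immediate from Theorem \ref{t:main} and $\delta_*(\M)\le1$. For (2), recall that the bottom of the spectrum of a hyperbolic surface of exponent $t$ is $1/4$ if $t\le1/2$ and $t(1-t)$ otherwise \cite{Su}.

\begin{remark}
We do not determine the optimal bound. By the two theorems, the supremum of $\delta_\infty(\M)$ over all $\M$ with $\delta\le1$ lies in $[1/4,1/2]$. Our results also do not decide Question \ref{q} for acylindrical manifolds with $\delta<3/2$.
\end{remark}

\section{Outline of the proof}

\subsection*{Tangent planes}
For Theorem \ref{t:ex}, we place two copies of a group $\Delta<\PSL_2(\Z)$ on two parallel lines. Each $g\in\Delta$ then gives an element of $\Ga$ which moves one horizontal line to another, and these two lines depend only on the lower left entry of $g$. This is a relative of the folding lemma for continued fractions \cite{PS}. If $\delta(\Delta)>1/2$, many elements share that entry, and we get a large stabilizer.

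\subsection*{Forward and backward entropy}
For Theorem \ref{t:main}, we watch a plane from a point moving along a geodesic in it. As in Furstenberg's work \cite{Fu}, a sequence of planes with large exponents gives rise to a stationary process. It has two entropies $s^+$ and $s^-$, which measure the branching of the geodesic inside a known plane in the two time directions. The main step is to show that if one of them exceeds $\max(\delta-1,0)$, then an ergodic process lives on a single plane.

\subsection*{From transversal dimension zero to atoms}
Nearby planes diverge polynomially along the slice. Combined with a discretized projection theorem, this forces the transversal dimension of the process to vanish. This use of projection theorems follows Lindenstrauss and Mohammadi \cite{LM} and B\'enard and He \cite{BH}. The passage from dimension zero to exact coincidence usually needs a separation or algebraicity hypothesis, as in \cite{Ho} and \cite{LM}. We avoid one by working with balls of prescribed mass instead of prescribed radius, and by noting that few elements of $\Ga$ can almost fix two distinct planes.

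\subsection*{The factor one half}
If distinct planes accumulate on a fixed plane, we record the direction from which they approach it. A blow-up of this kind is used for volume measures in \cite{Mi}. In at least one time direction the deviation does not grow exponentially, and then it determines the endpoint of the geodesic. So one of the two entropies is zero, while the exponents are bounded by their average.

\subsection*{Organization of the paper}
\begin{itemize}
\item In section \ref{s:ex}, we prove Theorem \ref{t:ex}.
\item In section \ref{s:proc}, we define plane processes and set up the entropy estimates.
\item In section \ref{s:dim}, we show that the transversal dimension vanishes.
\item In section \ref{s:atom}, we produce atoms.
\item In section \ref{s:end}, we prove Theorem \ref{t:main}.
\end{itemize}
We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, and $A\asymp B$ if $A\ll B\ll A$. The constants may depend on the group and on the bound $R$ in Definition \ref{d:proc}.

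\section{Infinitely many large planes}\label{s:ex}
In this section we use the upper half space model. For $g\in\PSL_2(\mathbb C)$, let $c(g)$ be the absolute value of its lower left entry and $\|g\|$ its operator norm, so that $d(o,go)=2\log\|g\|$ for the standard base point $o$.

There are free convex cocompact subgroups of $\PSL_2(\Z)$ with exponent arbitrarily close to $1$ (\cite[Section 1]{BK}, \cite[Proposition 5.4]{Fi}), and their exponent is less than $1$. So Theorem \ref{t:ex} follows from:

\begin{proposition}
Let $\Delta<\PSL_2(\Z)$ be a free convex cocompact subgroup with $\delta(\Delta)>1/2$, and let $\sigma>\delta(\Delta)$. Let $u(z)=z+iT$, where $T$ is a sufficiently large even integer. Then $\Ga=\langle\Delta,u\Delta u^{-1}\rangle$ is free, Zariski dense and convex cocompact, and $\delta(\Ga)\le\sigma$. Moreover, $\M$ contains distinct properly immersed planes $P_q$, $q\ge1$, with
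$$\limsup_{q\to\infty}\delta(P_q)\ge\frac{2\delta(\Delta)-1}{4}.$$
\end{proposition}

\begin{proof}
Write $g'=ugu^{-1}$ and $\Delta'=u\Delta u^{-1}$. Note that $c(g')=c(g)$.

\noindent{\bf Step 1: The group.}
The limit points of $\Delta$ are conical and $\infty$ is a cusp of $\PSL_2(\Z)$, so $\infty$ is not a limit point of $\Delta$. Hence there is $B$ such that $c(g)\ge1$ and $|g^{\pm1}(\infty)|\le B$ for all $g\in\Delta-\{e\}$. In particular $\|g\|\asymp c(g)$. The isometric circles of $\Delta$ lie in $K=\{|z|\le B+1\}$, so each $g\in\Delta-\{e\}$ maps the complement of $K$ into $K$. The same holds for $\Delta'$ and $K+iT$. If $T_0:=T-2B-2>0$, ping-pong gives $\Ga=\Delta*\Delta'$.

We have the identity $c(gh)=c(g)c(h)|h(\infty)-g^{-1}(\infty)|$. By induction, a reduced word $\ga=g_1\cdots g_k$ in the free product satisfies
\begin{equation}\label{e:c}
\|\ga\|\ge c(\ga)\ge T_0^{k-1}c(g_1)\cdots c(g_k).
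\end{equation}
For large $T$, this shows that the orbit map of $\Ga$ is a quasi-isometric embedding, since that of $\Delta$ is. So $\Ga$ is convex cocompact. It also shows that $\sum_{\ga\in\Ga}\|\ga\|^{-2\sigma}<\infty$ once $T_0^{2\sigma}>\sum_{g\in\Delta-\{e\}}c(g)^{-2\sigma}$. So $\delta(\Ga)\le\sigma$. The limit set has infinitely many points on each of $\R$ and $\R+iT$, so it lies in no circle, and $\Ga$ is Zariski dense.

\noindent{\bf Step 2: The planes.}
Let $P_q$ be the plane bounded by the line
$$L_q=\{\operatorname{Im}z=1/(Tq^2)\}.$$
This line is the zero set of the Hermitian form $\frac i2Tq^2(\bar zw-z\bar w)-|w|^2$, which is integral and primitive and has determinant $-T^2q^4/4$. The group $\PSL_2(\Z[i])$ preserves the lattice of integral Hermitian forms and the determinant. Therefore the orbit $\Ga P_q$ is locally finite, and different $q$ give different orbits.

\noindent{\bf Step 3: The stabilizers.}
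Let $\Delta_q=\{g\in\Delta:c(g)=q\}$, and put $k_g=g'g^{-1}$. We claim that
\begin{equation}\label{e:fold}
k_g(L_q)=\{\operatorname{Im}z=T-1/(Tq^2)\}\quad\text{for all }g\in\Delta_q.
\end{equation}
Let $x=g^{-1}(\infty)\in\R$, so that $\operatorname{Im}g(z)=\operatorname{Im}z/(q^2|z-x|^2)$. Then $g^{-1}(L_q)$ is the circle of diameter $T$ tangent to $\R$ at $x$ from above. The translation $u^{-1}$ takes it to the circle of diameter $T$ tangent to $\R$ at $x$ from below. This is mapped by $g$ to $\{\operatorname{Im}z=-1/(Tq^2)\}$. Applying $u$ gives \eqref{e:fold}.

By \eqref{e:fold}, for $g_1,\dots,g_{2l}\in\Delta_q$ the element
$$k_{g_1}^{-1}k_{g_2}\cdots k_{g_{2l-1}}^{-1}k_{g_{2l}}
=g_1\,(g_1^{-1}g_2)'\,(g_2^{-1}g_3)\cdots(g_{2l-1}^{-1}g_{2l})'\,g_{2l}^{-1}$$
stabilizes $P_q$. If consecutive $g_i$ are distinct, the right side is a reduced word, and it determines all the $g_i$. Since $\|k_g\|\le Cq^2$ with $C$ independent of $q$, we obtain at least $(\#\Delta_q-1)^{2l}$ elements of $\operatorname{Stab}_\Ga(P_q)$ of norm at most $(Cq^2)^{2l}$. Thus, if $\#\Delta_q\ge2$,
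$$\delta(P_q)\ge\frac{\log(\#\Delta_q-1)}{2\log(Cq^2)}.$$
Finally, $\sum_q\#\Delta_q\cdot q^{-2t}$ diverges for every $t<\delta(\Delta)$. Hence
$$\limsup_{q\to\infty}\frac{\log\#\Delta_q}{\log q}\ge2\delta(\Delta)-1>0,$$
and the proposition follows.
\end{proof}

\section{Plane processes and their entropies}\label{s:proc}
In the rest of the paper, $\Ga$ is an arbitrary convex cocompact group, regarded as a subgroup of $G=\operatorname{SO}^\circ(3,1)$.

\subsection*{The space of planes}
Let $V=\R^4$, with the Euclidean norm $\|\cdot\|$ and the form $\ip uv=u_1v_1+u_2v_2+u_3v_3-u_4v_4$. We use the hyperboloid model with base point $o=(0,0,0,1)$, and we may assume that $o\in\hull\Lambda$. Put $|g|=d(o,go)$; the operator norm of $g^{\pm1}$ on $V$ is $e^{|g|}$. Oriented planes are parametrized by
$$\C=\{v\in V:\ip vv=1\},\qquad P_v=v^\perp\cap\bH^3,$$
and $\|v\|^2=\cosh(2d(o,P_v))$. The symbol $\perp$ always refers to $\ip\cdot\cdot$.

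We identify $\partial\bH^3$ with the set of null vectors $\xi$ with $\|\xi\|=1$ and $\xi_4>0$. Let $\xi(g)$ be the endpoint of a ray from $o$ through $go$. The Cartan decomposition of $g$ gives
\begin{equation}\label{e:cartan}
\|g^{-1}u\|\asymp e^{|g|}|\ip u{\xi(g)}|+\operatorname{dist}(u,\R\xi(g))+e^{-|g|}\|u\|\qquad(u\in V).
\end{equation}

\subsection*{Coding geodesics}
For $x\in\hull\Lambda$, consider the finite set of those $\ga\in\Ga$ which minimize $d(x,\ga o)$. As $\Ga$ is torsion-free, it acts freely on its non-empty finite subsets, so we can select an element from each such subset equivariantly. This defines $p(x)\in\Ga$ with $p(\ga x)=\ga p(x)$ and $d(x,p(x)o)\le D$, for a constant $D$.

The \emph{word} of a unit speed geodesic $x:[0,n]\to\hull\Lambda$ is $w=(a_1,\dots,a_n)$, where $a_k=p(x(k-1))^{-1}p(x(k))$. Words arising in this way are called \emph{admissible}. Their letters lie in a finite set $S$. Subwords of $w$, and the reversed word $(a_n^{-1},\dots,a_1^{-1})$, are admissible. We put $g(w)=a_1\cdots a_n$ and $\xi(w)=\xi(g(w))$. Then $\big||g(w)|-n\big|\le2D$, and
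\begin{equation}\label{e:track}
\text{$a_1\cdots a_ko$ is within $O(1)$ of the point at time $k$ on the ray $[o,\xi(w))$.}
\end{equation}

\begin{lemma}\label{l:words}
There are $O(n^8)$ admissible words $w$ of length $n\ge1$ with a given value of $g(w)$.
\end{lemma}

\begin{proof}
We may assume that $p(x(0))=e$. By \eqref{e:track}, $g(w)$ determines sets $F_k\subset\Ga$ of bounded size which contain every $\ga$ with $d(x(k),\ga o)\le D$. The word is determined by the signs of $\ip{x(k)}{\ga o-\ga'o}$ for $k\le n$ and $\ga,\ga'\in F_k$. Since $x(k)=\cosh(k)x(0)+\sinh(k)\dot x(0)$, these are $O(n)$ linear forms in $(x(0),\dot x(0))\in\R^8$. They have $O(n^8)$ sign patterns.
\end{proof}

In particular, for a subgroup $\Delta<\Ga$, at most $e^{\delta(\Delta)n+o(n)}$ admissible words of length $n$ have $g(w)\in\Delta$.

\begin{definition}\label{d:proc}
A \emph{plane process} is a stationary sequence of random variables $(v_k,a_k)_{k\in\Z}$ in $\C\times S$ such that, for some constant $R$, almost surely $\|v_k\|\le R$, $v_k=a_k^{-1}v_{k-1}$, and all the words
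$$w_{j,n}=(a_{j+1},\dots,a_{j+n})$$
are admissible. Let $\cP_j$ be the $\sigma$-algebra generated by $(v_k,a_k)_{k\le j}$. The \emph{forward entropy} is the conditional Shannon entropy $s^+=H(a_1|\cP_0)$. The \emph{backward entropy} $s^-$ is the forward entropy of the reversed process $(v_{-k},a_{1-k}^{-1})_{k\in\Z}$, which is again a plane process.
\end{definition}

A \emph{predictor} is a strictly positive probability vector $q(\,\cdot\,|v,b)$ on $S$ which depends continuously on $v\in V$ and $b\in S^L$, for some $L$. By martingale convergence and the density of continuous functions in $L^1$,
\begin{equation}\label{e:pred}
s^+=\inf_q\mathbb E\left[-\log q(a_1|v_0,w_{-L,L})\right].
\end{equation}

\subsection*{Pointwise information}
Until the end of section \ref{s:atom}, we fix an ergodic plane process. For a discrete random variable $Y$ and a $\sigma$-algebra (or random variable) $\mathcal A$, let $I(Y|\mathcal A)$ be minus the logarithm of the conditional probability of the observed value of $Y$. It satisfies the chain rule. If $q\ge0$ is an $\mathcal A$-measurable function on the range of $Y$ with $\sum q\le1$, then Markov's inequality gives
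$$\mathbb P\left(I(Y|\mathcal A)>-\log q(Y)+\sqrt N\right)\le e^{-\sqrt N}.$$

Our variables will depend on a bounded number of integer indices $j,n,t,\dots$ in $[0,N]$. We write $A\preceq B$ if almost surely $A\le B+o(N)$ as $N\to\infty$, uniformly in the indices, and $A\approx B$ if $A\preceq B\preceq A$. By the Borel--Cantelli lemma,
\begin{equation}\label{e:code}
I(Y|\mathcal A)\preceq-\log q(Y).
\end{equation}
We will use three consequences:
\begin{itemize}
\item if $\mathcal A'\subset\mathcal A$, then $I(Y|\mathcal A)\preceq I(Y|\mathcal A')$;
\item whenever $Y$ falls in a given $\mathcal A$-measurable set of at most $m$ elements, $I(Y|\mathcal A)\preceq\log m$;
\item if $Y$ determines $Y'$ up to $O(1)$ choices, then $I(Y')\preceq I(Y)$.
\end{itemize}

For a point $v$ of $V$ or of $\R$, let $[v]_t$ be the dyadic cube of side $2^{-\lceil t/\log2\rceil}\asymp e^{-t}$ containing it. The next lemma says that to predict the next $n$ letters, it is enough to know the plane up to $e^{-n}$.

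\begin{lemma}\label{l:share}
For $n\le t$, we have
$$I(w_{j,n}|[v_j]_t)\approx I(w_{j,n}|\cP_j)\approx s^+n\quad\text{and}\quad I(w_{j,n}|[v_{j+n}]_t)\approx s^-n.$$
\end{lemma}

\begin{proof}
By reversal, it suffices to prove the first statement. By Birkhoff's theorem,
$$I(w_{j,n}|\cP_j)=\sum_{k=j}^{j+n-1}I(a_{k+1}|\cP_k)\approx s^+n,$$
and this is $\preceq I(w_{j,n}|[v_j]_t)$.

For the other inequality, take a predictor $q$ which attains \eqref{e:pred} up to $\e$, and let $c$ be the center of $[v_j]_t$. Define a probability on words $(b_1,\dots,b_n)$ by choosing the first $L$ letters uniformly, and then $b_{k+1}$ according to $q(\,\cdot\,|(b_1\cdots b_k)^{-1}c,(b_{k-L+1},\dots,b_k))$. For the word $w_{j,n}$, the point $(b_1\cdots b_k)^{-1}c$ is within $O(e^{k-n})$ of $v_{j+k}$. So \eqref{e:code}, the uniform continuity of $\log q$ on compact sets and Birkhoff's theorem give $I(w_{j,n}|[v_j]_t)\preceq(s^++\e)n$. As $\e$ is arbitrary, the lemma follows.
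\end{proof}

\section{Vanishing of the transversal dimension}\label{s:dim}
In this section we assume that
\begin{equation}\label{e:hyp}
s:=s^+\ge s^-\quad\text{and}\quad s>\max(\delta-1,0),
\end{equation}
and we set $E_j(t)=I([v_j]_t)$. Our aim is:

\begin{proposition}\label{p:zero}
For every $K\in\mathbb N$, almost surely $\max_{0\le j\le N}E_j(KN)=o(N)$.
\end{proposition}

\subsection*{Projections}
We use He's extension of Bourgain's projection theorem \cite{Bo}, in dimension three. Let $\mathcal N_r(A)$ be the $r$-covering number of a set $A$. For subspaces $F,F'\subset\R^3$ of complementary dimensions, let $\angle(F,F')$ be the absolute value of the determinant formed by orthonormal bases of $F$ and $F'$. Let $\operatorname{pr}_F$ be the orthogonal projection to $F$.

\begin{theorem}[{\cite[Theorem 1]{He}}]\label{t:he}
Given $m\in\{1,2\}$, $0<\beta<3$ and $\kappa>0$, there is $\e_0>0$ such that the following holds for all small $r>0$. Let $A$ be a subset of the unit ball of $\R^3$, and let $\mu$ be a probability measure on the space of $m$-dimensional subspaces. Assume that $\mathcal N_r(A)\ge r^{-\beta+\e_0}$ and that, for all $\rho\ge r$, all $x\in\R^3$ and all $F'$,
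$$\mathcal N_r(A\cap B(x,\rho))\le r^{-\e_0}\rho^\kappa\mathcal N_r(A),\qquad
\mu\{F:\angle(F,F')\le\rho\}\le r^{-\e_0}\rho^\kappa.$$
Then, for all $F$ outside a set of $\mu$-measure at most $r^{\e_0}$, every $A'\subset A$ with $\mathcal N_r(A')\ge r^{\e_0}\mathcal N_r(A)$ satisfies $\mathcal N_r(\operatorname{pr}_FA')\ge r^{-m\beta/3-\e_0}$.
\end{theorem}

Given $j,t,n$, put $\xi=\xi(w_{j,n})$. Let $\pi_1(u)=\ip u\xi$, and let $\pi_2$ be the Euclidean orthogonal projection of $V$ with kernel $\R\xi$. Define
$$\Pi^m_{j,t,n}=\big[\pi_m(\text{center of }[v_j]_{t+n})\big]_{t+n},\qquad
J^m_{j,t,n}=I\big(\Pi^m_{j,t,n}\,\big|\,[v_j]_t,w_{j,n}\big).$$

\begin{lemma}\label{l:proj}
For each $0<\beta<3$ there is $\e=\e(\beta)>0$ with the following property. Almost surely, for every $h>0$ and all large $N$, if $j\le N$, $hN\le n\le t\le N$ and
\begin{equation}\label{e:lin}
|E_j(t+k)-E_j(t)-\beta k|\le\e n\quad\text{for all }0\le k\le n,
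\end{equation}
then $J^m_{j,t,n}\ge(m\beta/3+\e)n$ for $m=1,2$.
\end{lemma}

\begin{proof}
Let $\e_0$ work in Theorem \ref{t:he} for both values of $m$, with $\kappa=\min(\beta,s/2)$, and put $\e=\e_0/6$. Fix $j,t,n,m$ and condition on $[v_j]_t=Q$. Let $\tau$ be the law of $[v_j]_{t+n}$, let $\sigma$ be the law of $w_{j,n}$, and let $\lambda$ be their joint law. For a cube $X$ of level $t+n$, let $X^{(k)}$ be the cube of level $t+k$ containing it. For a word $w$, let $w^{(k)}$ be its prefix of length $k$. Let $\mathcal B$ be the set of pairs $(X,w)$ in the support of $\lambda$ such that
\begin{enumerate}
\item $e^{-\beta k-\e n}\le\tau(X^{(k)})\le e^{-\beta k+\e n}$ for all $k\le n$;
\item $\sigma(w^{(k)})\le e^{-sk+\e n}$ for all $k\le n$;
\item $\lambda(X,w)\le e^{\e n}\tau(X)\sigma(w)$;
\item given $w$, the value of $\Pi^m_{j,t,n}$ at $(X,w)$ has conditional probability greater than $e^{-(m\beta/3+\e)n}$.
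\end{enumerate}
We claim that, for large $n$ and uniformly in the other data,
\begin{equation}\label{e:bad}
(\tau\times\sigma)(\mathcal B)\le e^{-2\e n}.
\end{equation}
This implies the lemma. Indeed, it gives $\lambda(\mathcal B)\le e^{-\e n}$, so almost surely (1)--(4) do not hold together when $N$ is large. Condition (1) is \eqref{e:lin}, and (2) and (3) hold for large $N$ by Lemma \ref{l:share}. So (4) fails, as required.

Suppose that \eqref{e:bad} is false. Let $A$ be the set of cubes satisfying (1). As $\tau(A)\ge e^{-2\e n}$,
$$e^{(\beta-3\e)n}\le\#A\le e^{(\beta+\e)n},$$
and a cube of level $t+k$ contains at most $e^{5\e n-\beta k}\#A$ members of $A$. Put $A_w=\{X:(X,w)\in\mathcal B\}$ and $W=\{w:\tau(A_w)\ge e^{-3\e n}\}$. Then $\sigma(W)\ge e^{-3\e n}$, and $\#A_w\ge e^{-5\e n}\#A$ for $w\in W$.

Next we linearize. Fix $c\in\C\cap Q$ with $\|c\|\le R$, and identify $c^\perp$, with its Euclidean structure, with $\R^3$. For $v\in\C\cap Q$ we have $\ip{v-c}c=-\frac12\ip{v-c}{v-c}=O(e^{-2t})$. As $t\ge n$, the bounded vector $e^t(v-c)$ is within $O(e^{-n})$ of $c^\perp$. After scaling by a constant, $A$ thus becomes a subset of the unit ball of $c^\perp$, whose covering numbers at the scale $r=e^{-n}$ are comparable to the counts above.

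If $\sigma(w)>0$, then $\|g(w)^{-1}v\|\le R$ for some $v\in Q$, so $|\ip c{\xi(w)}|\ll e^{-n}$ by \eqref{e:cartan}. Hence $\xi(w)$ is within $O(e^{-n})$ of a point $\xi_w$ of the circle $\partial P_c\subset c^\perp$. Replacing $\xi(w)$ by $\xi_w$ changes the rescaled projections by $O(r)$. It turns $\pi_m|_{c^\perp}$ into an orthogonal projection onto an $m$-dimensional subspace $F_w\subset c^\perp$, up to a factor $\asymp1$.

Let $\mu$ be the law of $F_w$ under the normalized restriction of $\sigma$ to $W$. For either value of $m$, the inequality $\angle(F_w,F')\le\rho$ implies $|\ell(\xi_w)|\ll\rho$, where $\ell$ is a linear form of norm one on $c^\perp$ depending only on $F'$. This confines $\xi_w$ to $O(1)$ arcs of $\partial P_c$ of length $\sqrt\rho$. By \eqref{e:track} and Lemma \ref{l:words}, an arc of length $e^{-k}$, $k\le n$, is compatible with $O(n^8)$ prefixes $w^{(k)}$. So (2) gives
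$$\mu\{F:\angle(F,F')\le\rho\}\ll n^8e^{4\e n}\rho^{s/2}\qquad(\rho\ge r).$$

All the hypotheses of Theorem \ref{t:he} now hold. So there is $w\in W$ with $\mathcal N_r(\operatorname{pr}_{F_w}A_w)\ge e^{(m\beta/3+6\e)n}$. But by (4), $\Pi^m_{j,t,n}$ takes at most $e^{(m\beta/3+\e)n}$ values on $A_w\times\{w\}$. This contradiction proves \eqref{e:bad}.
\end{proof}

\subsection*{Proof of Proposition \ref{p:zero}}
Choose countably many $\beta_0$ such that the intervals $|\beta-\beta_0|<\e(\beta_0)/2$ cover $(0,3)$. We fix a sample for which Lemma \ref{l:proj} holds for all these $\beta_0$, and for which the relations $\preceq$ used below hold. They remain valid for indices up to any fixed multiple of $N$.

Since $\C$ has dimension three, $E_j(0)\approx0$ and $0\le E_j(t+n)-E_j(t)\preceq3n$. The pair $(w_{j,n},[v_j]_{t+n})$ determines $[v_{j+n}]_t$ up to $O(1)$ choices, and similarly in reverse, so $|E_{j+n}(t)-E_j(t)|\preceq(3+\log\#S)n$. Therefore every sequence $N\to\infty$ has a subsequence along which
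$$\tfrac1NE_{\lfloor xN\rfloor}(\lfloor yN\rfloor)\to\Phi(x,y)$$
locally uniformly on $[0,\infty)^2$. The limit $\Phi$ is Lipschitz, $\Phi(x,0)=0$ and $0\le\partial_y\Phi\le3$. We have to show that $\Phi=0$.

Let $(x,y)$ be an interior point where $\Phi$ is differentiable, and put $\beta=\partial_y\Phi(x,y)$. Set $j=\lfloor xN\rfloor$, $t=\lfloor yN\rfloor$ and $n=\lfloor hN\rfloor$. Below, $o(n)$ refers to letting $N\to\infty$ along the subsequence and then $h\to0$.

\noindent{\bf Step 1: $\beta\le2+\delta-s<3$.}
Let $Y=[v_j]_t$, $Z=[v_j]_{t+n}$, $w'=w_{j,t}$ and $w''=w_{j+t,n}$. By Lemma \ref{l:share},
$$I(Z,w',w''|Y)=I(Z|Y)+I(w',w''|Z)=\beta n+s(t+n)+o(n).$$
The left side is also equal to
$$I(w'|Y)+I(w''|Y,w')+I(Z|Y,w',w'').$$
The first term is $st+o(n)$. The second is at most $\delta n+o(n)$, by Lemma \ref{l:words}. By \eqref{e:cartan}, $|\ip{v_j}{\xi(w'w'')}|\ll e^{-t-n}$. The hyperplanes $\xi^\perp$, $\xi\in\partial\bH^3$, are transversal to $\C$, uniformly on bounded sets. So there are $O(e^{2n})$ choices for $Z$, and the third term is at most $2n+o(n)$. Comparing the two expressions gives the claim.

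\noindent{\bf Step 2: $\partial_x\Phi\ge0$, and $\partial_x\Phi\ge\e(\beta_0)$ if $|\beta-\beta_0|<\e(\beta_0)/2$.}
Let $w=w_{j,n}$. The pair $(w,[v_{j+n}]_t)$ determines $v_j$ up to an error $u$ with $\|g(w)^{-1}u\|\ll e^{-t}$. By \eqref{e:cartan},
$$\|u\|\ll e^{n-t},\qquad\|\pi_2u\|\ll e^{-t},\qquad|\pi_1u|\ll e^{-t-n}.$$
So this pair determines $(w,[v_j]_{t-n},\Pi^2_{j,t-n,n},\Pi^1_{j,t,n})$ up to $O(1)$ choices. The first three entries are functions of $(w,[v_j]_t)$. The chain rule and Lemma \ref{l:share} therefore give
$$E_{j+n}(t)+s^-n\ge E_j(t-n)+sn+J^2_{j,t-n,n}+J^1_{j,t,n}-o(n).$$
As $s\ge s^-$, we obtain
\begin{equation}\label{e:incr}
(\partial_x\Phi+\beta)n\ge J^2_{j,t-n,n}+J^1_{j,t,n}-o(n).
\end{equation}
If $\beta=0$, this gives $\partial_x\Phi\ge0$. Otherwise $|\beta-\beta_0|<\e(\beta_0)/2$ for some $\beta_0$. For small $h$ and large $N$, \eqref{e:lin} then holds for $\beta_0$, both at $t-n$ and at $t$. By Lemma \ref{l:proj}, the right side of \eqref{e:incr} is at least $(\beta_0+2\e(\beta_0))n-o(n)$, which proves the claim.

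\noindent{\bf Step 3.}
Suppose that $\Phi(x_0,y_0)=c>0$. By Step 2, $\Phi(x,y_0)\ge c$ for all $x\ge x_0$. For such $x$, the set of $y\le y_0$ with $\partial_y\Phi(x,y)\ge c/(2y_0)$ has measure at least $c/6$. Finitely many of our intervals cover the compact set $[c/(2y_0),2+\delta-s]$. So Steps 1 and 2 give $\e_1>0$ such that
$$\frac d{dx}\int_0^{y_0}\Phi(x,y)\,dy\ge\e_1\quad\text{for almost every }x\ge x_0.$$
This contradicts $\Phi(x,y)\le3y$. \qed

\section{Atoms}\label{s:atom}

\begin{theorem}\label{t:atom}
If an ergodic plane process has $\max(s^+,s^-)>\max(\delta-1,0)$, then there is $y\in\C$ such that $v_0\in\Ga y$ almost surely. Moreover, $s^\pm\le\delta(P_y)$.
\end{theorem}

The geometric input is the next lemma. It is essential that there is no lower bound on $\|z_1-z_2\|$ in its hypothesis.

\begin{lemma}\label{l:two}
There is $r_0>0$ such that the following holds for all large $N$. If $z_1,z_2\in\C$ have norm at most $R$ and $0<\|z_1-z_2\|\le r_0$, then only $O(N)$ elements $\ga\in\Ga$ satisfy
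$$|\ga|\le3N\quad\text{and}\quad\|\ga z_i-z_i\|\le e^{-15N}\|z_1-z_2\|\quad(i=1,2).$$
\end{lemma}

\begin{proof}
Put $u=(z_2-z_1)/\|z_2-z_1\|$. Then $|\ip u{z_1}|\le r_0/2$. So, for small $r_0$, the pair $(z_1,u)$ lies in a fixed compact set of linearly independent pairs. Its stabilizer $H<G$ is the stabilizer in $\operatorname{SO}^\circ(2,1)$ of a non-zero vector of $z_1^\perp$, which is a one-parameter group. The set of independent pairs with the same Gram matrix is a manifold of dimension $5=\dim G/H$, and the orbit map is a submersion to it, uniformly over the compact set.

An element $\ga$ as in the statement moves $(z_1,u)$ by $O(e^{-15N})$ and preserves its Gram matrix. Hence $\ga=kh$ with $h\in H$ and $\|k-\operatorname{Id}\|\ll e^{-15N}$. As $H$ is abelian and $\|h^{\pm1}\|\ll e^{3N}$, the commutator of two such elements $\ga$ is within $O(e^{12N-15N})$ of the identity. It is therefore trivial for large $N$. So all these $\ga$ lie in one cyclic subgroup of $\Ga$. Translation lengths in $\Ga$ are bounded below, and the bound follows.
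\end{proof}

\subsection*{Proof of Theorem \ref{t:atom}}
Reversing the process if necessary, we may assume \eqref{e:hyp}. Let $\nu$ be the law of $v_0$. It suffices to show that $\nu$ has an atom $y$. Indeed, $v_0\in\Ga y$ then holds almost surely, by ergodicity. On the event $v_0=y$, we have $v_n=y$ for infinitely many $n$, and for these $n$ the element $g(w_{0,n})$ stabilizes $P_y$. So Lemmas \ref{l:words} and \ref{l:share} give $s^-\le s\le\delta(P_y)$.

Suppose that $\nu$ has no atoms. Put $\eta=s/10$ and, using closed balls, define
$$r_N(v)=\min\{r:\nu(B(v,r))\ge e^{-\eta N}\},\qquad\rho_N=\max_{0\le j\le N}r_N(v_j).$$
The function $r_N$ is positive and $1$-Lipschitz. By Proposition \ref{p:zero}, almost surely $\rho_N\le e^{-30N}$ for large $N$. We will show that almost surely
\begin{equation}\label{e:double}
\rho_{2N}\ge e^{-22N}\rho_N\quad\text{for all large }N.
\end{equation}
Iterating \eqref{e:double} gives $\liminf_k 2^{-k}\log\rho_{2^k}\ge-22$, which is the desired contradiction.

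\noindent{\bf Step 1: A small net.}
Choose points $z\in\operatorname{supp}\nu$ successively so that the balls $B(z,r_{2N}(z))$ are disjoint, each time taking $r_{2N}(z)$ at most twice the infimum over the available points. The process stops with a set $Z$ such that $\#Z\le e^{2\eta N}$ and
\begin{equation}\label{e:net}
\operatorname{dist}(v,Z)\le3r_{2N}(v)\quad\text{for all }v\in\operatorname{supp}\nu.
\end{equation}

\noindent{\bf Step 2: Exceptional elements.}
Let $g\in\Ga$ with $|g|\le N+2D$. We say that $z\in Z$ \emph{carries} $g$ if
$$\|g^{-1}z-z'\|\le e^{-20N}r_N(z)\quad\text{for some }z'\in Z.$$
We call $g$ \emph{exceptional} if it is carried by two points $z_1,z_2$ with
$$\tfrac14\max(r_N(z_1),r_N(z_2))\le\|z_1-z_2\|\le r_0.$$
If $g$ and $h$ are exceptional with the same $z_1,z_1',z_2,z_2'$, then $\|gh^{-1}z_i-z_i\|\ll e^{-19N}\|z_1-z_2\|$. By Lemma \ref{l:two}, there are $O(Ne^{8\eta N})$ exceptional elements. They account for at most $e^{9\eta N}$ words of length $N$. Since $9\eta<s$, Lemma \ref{l:share} shows that almost surely, for large $N$, none of the elements $g(w_{j,N})$, $j\le N$, is exceptional.

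\noindent{\bf Step 3: The word does not locate the plane.}
For a cube $Q$ of level $N$ and an admissible word $w$ of length $N$, consider the points of $Z$ which carry $g(w)$ and lie within $r_0/2$ of the center of $Q$. If there are none, put $B_{Q,w}=\emptyset$. Otherwise, let $z_*$ be one of them with the largest value of $r_N$, and put $B_{Q,w}=B(z_*,r_N(z_*)/2)$. In both cases $\nu(B_{Q,w})<e^{-\eta N}$. We claim that almost surely, for large $N$,
\begin{equation}\label{e:miss}
v_j\notin B_{Q,w}\quad\text{for all }j\le N,\text{ where }Q=[v_j]_N\text{ and }w=w_{j,N}.
\end{equation}
By Proposition \ref{p:zero} and Lemma \ref{l:share}, almost surely, for large $N$,
$$\nu(Q)\ge e^{-\eta N/3}\quad\text{and}\quad\mathbb P(w|\cP_j)\le e^{\eta N/3}\,\mathbb P(w|Q).$$
For a given $j$, the probability that these inequalities hold and $v_j\in B_{Q,w}$ is at most
$$\sum_{Q:\,\nu(Q)\ge e^{-\eta N/3}}\ \sum_we^{\eta N/3}\,\mathbb P(w|Q)\,\nu(B_{Q,w})\le e^{-\eta N/3}.$$
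So \eqref{e:miss} follows from the Borel--Cantelli lemma.

\noindent{\bf Step 4: Proof of \eqref{e:double}.}
Suppose that $\rho_{2N}<e^{-22N}\rho_N$ for some large $N$. Choose $j\le N$ with $r_N(v_j)=\rho_N$, and let $Q$ and $w$ be as in \eqref{e:miss}. By \eqref{e:net}, there are $z,z'\in Z$ with
$$\|v_j-z\|\le3e^{-22N}\rho_N\quad\text{and}\quad\|v_{j+N}-z'\|\le3e^{-22N}\rho_N.$$
Then $r_N(z)\ge\rho_N/2$ and $\|g(w)^{-1}z-z'\|\ll e^{-21N}\rho_N$. So $z$ carries $g(w)$. As $\rho_N\le2R$, it is one of the points considered in Step 3, and hence $r_N(z)\le r_N(z_*)$. Since $g(w)$ is not exceptional, $\|z-z_*\|<r_N(z_*)/4$. We also have $\|v_j-z\|\le r_N(z_*)/4$. Thus $v_j\in B_{Q,w}$, contrary to \eqref{e:miss}. \qed

\section{Sequences of distinct planes: proof of Theorem \ref{t:main}}\label{s:end}
Let $x_i\in\C$ lie in distinct $\Ga$-orbits, and suppose that $\delta(P_{x_i})\to h>0$. We have to show that
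\begin{equation}\label{e:goal}
2h\le\max(2(\delta-1),\delta_*(\M)).
\end{equation}
For $y\in\C$, let $\Ga_y$ be its stabilizer in $\Ga$; it has index at most two in $\operatorname{Stab}_\Ga(P_y)$. Let $\mathcal Y$ be the set of $y\in\C$ for which $\Ga_y$ is non-elementary. It is $\Ga$-invariant. It is also countable, since the fixed points of two non-commuting elements of $\Ga_y$ determine $y$ up to sign.

\subsection*{Words in the planes}
We may assume that $x_i\in\mathcal Y$. Then $P_{x_i}$ meets $\hull\Lambda$, and after moving $x_i$ by an element of $\Ga$ we have $d(o,P_{x_i})\le D$. Choose $n_i\to\infty$ such that at least $e^{(h-o(1))n_i}$ elements $\ga\in\Ga_{x_i}$ satisfy $n_i\le|\ga|<n_i+1$. For each of them, let $w$ be the word of the initial segment of $[o,\ga o]$ of length $n_i$. Then $\ga=g(w)b$, where $b$ lies in a fixed finite set. Keeping the most frequent value of $b$, we get a set $W_i$ of words with
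$$\log\#W_i\ge(h-o(1))n_i.$$
For $(a_1,\dots,a_{n_i})\in W_i$, put $v_k=(a_1\cdots a_k)^{-1}x_i$. Both $v_0=x_i$ and $v_{n_i}=bx_i$ are independent of the word. By convexity, $[o,\ga o]$ stays within $D$ of $P_{x_i}$. So $\|v_k\|\le R$ for some $R$ depending only on $D$.

\subsection*{The blown-up process}
For $y\in\mathcal Y$, let $\theta_k^y=\R(v_k-y)\in\mathbb P(V)$; if $v_k=y$, give it a fixed arbitrary value. The \emph{extended state} $\hat v_k=(v_k,(\theta_k^y)_{y\in\mathcal Y})$ lies in a compact metrizable space. The orbits $\Ga x_i$ are distinct, so for each $y$ we have $v_k\notin\Ga y$ once $i$ is large. In that case
\begin{equation}\label{e:theta}
\theta_k^y=a_k^{-1}\theta_{k-1}^{a_ky},\qquad
|\ip uy|\le\tfrac12\|v_k-y\|\,\|u\|\quad\text{for }u\in\theta_k^y.
\end{equation}

Pick a word of $W_i$ and a time in $\{1,\dots,n_i\}$ uniformly at random, and shift that time to $0$. Along a subsequence, the resulting laws converge to the law of a stationary sequence $(\hat v_k,a_k)_{k\in\Z}$. The sequence $(v_k,a_k)$ is a plane process, and the closed conditions \eqref{e:theta} hold almost surely for all $y\in\mathcal Y$. Define $\hat s^\pm$ as in Definition \ref{d:proc}, with $\hat v_k$ in place of $v_k$. We claim that
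\begin{equation}\label{e:lower}
\hat s^+\ge h\quad\text{and}\quad\hat s^-\ge h.
\end{equation}
Formula \eqref{e:pred} holds for $\hat s^+$, with predictors $q$ depending continuously on the extended state. As all words of $W_i$ start from the same state, the products $\prod_{L\le k<n_i}q(a_{k+1}|\hat v_k,w_{k-L,L})$ have sum at most $(\#S)^L$ over $W_i$. By Jensen's inequality, the average of minus their logarithm is at least $\log\#W_i-L\log\#S$. Dividing by $n_i$ and passing to the limit gives $\hat s^+\ge h$. All words of $W_i$ also end at the same state, so the same argument gives $\hat s^-\ge h$.

Invariant events are measurable, modulo null sets, with respect to both the past and the future. So $\hat s^\pm$ are the averages of the corresponding entropies of the ergodic components. By \eqref{e:lower}, the inequality \eqref{e:goal} follows from the next lemma, and this completes the proof of Theorem \ref{t:main}.

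\begin{lemma}
Almost every ergodic component of $(\hat v_k,a_k)$ satisfies
$$\hat s^++\hat s^-\le\max(2(\delta-1),\delta_*(\M)).$$
\end{lemma}

\begin{proof}
Let $s^\pm$ be the entropies of the underlying ergodic plane process, so that $\hat s^\pm\le s^\pm$. If both are at most $\max(\delta-1,0)$, we are done. Otherwise, Theorem \ref{t:atom} gives $y\in\C$ with $v_k\in\Ga y$ almost surely and $s^\pm\le\delta(P_y)\le\delta_*(\M)$. In particular $\delta(P_y)>0$, so $y\in\mathcal Y$. It remains to show that $\hat s^+=0$ or $\hat s^-=0$.

Consider the lines $\theta_k=\theta_k^{v_k}$. By \eqref{e:theta}, $\theta_k\subset v_k^\perp$ and $\theta_k=a_k^{-1}\theta_{k-1}$. Let $u$ be a unit vector in $\theta_0$, and put $\chi=\mathbb E\log\|a_1^{-1}u\|$. Reversing the process changes the sign of $\chi$ and exchanges $\hat s^+$ with $\hat s^-$. So we may assume that $\chi\le0$.

By Birkhoff's theorem, $\|g(w_{0,n})^{-1}u\|\le e^{o(n)}$ almost surely. We also have $\|g(w_{0,n})^{-1}v_0\|\le R$. By \eqref{e:track}, the points $\xi(w_{0,n})$ converge to some $\xi\in\partial\bH^3$, and \eqref{e:cartan} now gives
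$$\ip u\xi=\ip{v_0}\xi=0.$$
The vectors $u$ and $v_0$ are linearly independent, and a $2$-dimensional subspace of $V$ contains at most two null lines. So $\hat v_0$ determines $\xi$ up to two choices. By \eqref{e:track} and Lemma \ref{l:words}, it determines $w_{0,n}$ up to $O(n^8)$ choices. Therefore
$$n\hat s^+\le H(w_{0,n}|\hat v_0)=O(\log n),$$
and $\hat s^+=0$.
\end{proof}

\end{document}
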